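\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Bn}{{\mathbb B}}
\newcommand{\Sn}{{\mathbb S}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}

\title{A Short Proof of the Stability Threshold for a Free Boundary Problem
Modelling Tumor Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Cui's theorem on a free boundary model of nonnecrotic
tumors: when the nutrient diffuses fast, the radial stationary solution is
asymptotically stable modulo translations if the surface tension coefficient
$\gamma$ exceeds a threshold $\gamma_*$, and unstable if $\gamma<\gamma_*$.
Both assertions follow from one linear lemma, proved by a contraction between
two scalar equations. No center manifold is constructed, and the spectrum of
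the coupled system is not examined. We need less regularity of the data than
the original theorem, and we obtain exponential decay in every $C^j$ norm for
$t\ge t_0$, with $t_0>0$ arbitrary. We also show that $t_0$ cannot be taken to
be zero: the high order estimate in the original statement fails as $t\to0$ for
some smooth data.
\end{abstract}

\section{Introduction}

The subject of this paper is the large-time behavior of solutions to the free
boundary problem
\begin{gather}
c\,\partial_t\sigma=\Delta\sigma-f(\sigma),\qquad -\Delta p=g(\sigma)
\qquad\mbox{in }\Omega(t),\tag{1.1}\\
\sigma=\bar\sigma,\qquad p=\gamma\kappa,\qquad
{\mathbf V}=-\partial_{\mathbf n}p\qquad\mbox{on }\partial\Omega(t),\tag{1.2}\\
\sigma(\cdot,0)=\sigma_0,\qquad \Omega(0)=\Omega_0.\tag{1.3}
\end{gather}
The unknowns are a bounded domain $\Omega(t)\subset\R^n$, $n\ge2$, and two
functions $\sigma$, $p$ on it. We write ${\mathbf n}$, ${\mathbf V}$ and
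$\kappa$ for the outward normal, the normal velocity and the mean curvature of
$\partial\Omega(t)$, with $\kappa=1$ on the unit sphere. The constants $c$,
$\bar\sigma$, $\gamma$ are positive.

In the model, $\Omega(t)$ is a tumor, $\sigma$ the concentration of a nutrient
and $p$ the pressure. The functions $f$ and $g$ are the rates of consumption and
of proliferation, and $\gamma$ measures surface tension. The parameter $c$
compares the time scale of diffusion with that of growth, and is small. The
standing assumptions are:
\begin{itemize}
\item[$(A1)$] $f\in C^\infty[0,\infty)$, $f(0)=0$ and $f'>0$;
\item[$(A2)$] $g\in C^\infty[0,\infty)$, $g'>0$, and $g(\tilde\sigma)=0$ for
some $\tilde\sigma>0$;
\item[$(A3)$] $\tilde\sigma<\bar\sigma$.
\end{itemize}
Under them there is a unique radial stationary solution
$(\sigma_s,p_s,\Omega_s)$, with $\Omega_s=\{|x|<R_s\}$; see \cite{Cui05}.

We recall what is known about its stability. For affine $f$ and $g$, radial
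perturbations were treated by Friedman and Reitich \cite{FR}, and non-radial
ones by Bazaliy and Friedman \cite{BF} and Friedman and Hu \cite{FH}. For
general $f$, $g$ and $c=0$, Cui and Escher \cite{CE1,CE2} found a threshold
$\gamma_*$ separating stability from instability. Cui \cite{Cui} showed that the
same threshold applies for small $c>0$. He proved a center manifold theorem for
equations with a local Lie group action (extended later in \cite{Cui16}),
constructed the action of translations on Sobolev and Besov spaces, and analyzed
the spectrum of the linearized system. The first two steps can now be replaced
by the generalized principle of linearized stability of Pr\"uss, Simonett and
Zacher \cite{PSZ}; see also Matioc and Walker \cite{MW}. That route still
requires one to locate the spectrum of the coupled system, to identify its
kernel and to prove that $0$ is semisimple. For instability one must also
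construct an eigenvalue in the right half-plane.

Our proof needs none of these steps. In suitable unknowns $w$ (nutrient) and
$\eta$ (boundary), the linearized system can be written as
\[
c\,w_t-Aw=c\,b\,\Pi\eta_t,\qquad \eta_t-B\eta=Jw .
\]
Here $A$ is a negative Dirichlet operator, $B$ is diagonal in spherical
harmonics, $\Pi$ and $J$ are bounded, and $b$ is a constant. The point is to
keep $\eta_t$ on the right of the first equation. Then $w$ is of size
$O(c)\|\eta_t\|$, while the second equation bounds $\eta_t$ by $w$. A
contraction therefore solves the system with the time weight $e^{-\mu t}$, for
any real $\mu$ that is not an eigenvalue of $B$, once $c$ is small. With $\mu<0$
this gives stability by the inverse function theorem. With $\mu>0$ it gives
instability in a few lines.

Several ingredients are borrowed. The change of unknown leading to $w$ is a
nonlinear version of one in \cite[Section 6]{Cui}, where smallness of $c$ is
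used in a Neumann series for the resolvent. Lemma 4.1 reproves a computation of
\cite{CE1,CE2}. Treating the limiting equilibrium as an unknown in a space of
exponentially decaying functions is an established device; see \cite{Sat,SW}
and, for tumor models, \cite{FH,HZH}. The instability argument is the classical
one of Lyapunov and Perron, and smoothness is obtained by Angenent's parameter
trick \cite{Ang,EPS}. Apart from the existence of the stationary solution, we
quote only textbook results.

To state the theorem, let $\Sn$ be the unit sphere, put $r=|x|$ and
$\omega=x/r$, and write $\Omega(t)=\{r<\rho(\omega,t)\}$,
$\Omega_0=\{r<\rho_0(\omega)\}$. The functions $\sigma_s(r)$, $p_s(r)$ are
continued slightly beyond $r=R_s$ as solutions of their differential equations.
For small $z\in\R^n$, let $\sigma_s^z$, $p_s^z$ and $\{r<\rho_s^z(\omega)\}$ be
the translates of $\sigma_s$, $p_s$ and $\Omega_s$ by $z$. For $k\ge2$, let
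$\gamma_k$ be the value of $\gamma$ at which the linearized stationary problem
has a nonzero solution of angular degree $k$; it is given by (4.2) below. The
threshold is
\[
\gamma_*=\max_{k\ge2}\gamma_k .
\]
The class of solutions is specified in Section 3 and contains that of
\cite{Cui}. Norms of $\sigma$ and $p$ are taken over $\Omega(t)$, and norms of
$\rho$ over $\Sn$.
\medskip

{\bf Theorem 1.1}\ \ {\em For each $\gamma>0$ with $\gamma\ne\gamma_*$ there is
$c_0>0$ such that the following holds for $0<c<c_0$.

$(i)$ If $\gamma>\gamma_*$, there are $\eps,\nu,C>0$ with this property.
Whenever
\[
d:=\|\sigma_0-\sigma_s\|_{C^2(\overline\Omega_0)}+\|\rho_0-R_s\|_{C^4}<\eps,
\qquad \sigma_0|_{\partial\Omega_0}=\bar\sigma,
\]
the problem (1.1)--(1.3) has a unique solution for all $t\ge0$. It is smooth for
$t>0$, and there is a unique $z\in\R^n$, with $|z|\le Cd$, such that
\begin{equation}
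\|\sigma-\sigma_s^z\|_{C^1}+\|p-p_s^z\|_{C^0}+\|\rho-\rho_s^z\|_{C^3}
\le Cd\,e^{-\nu t},\qquad t\ge0.\tag{1.4}
\end{equation}
Moreover, for every integer $j\ge0$ and every $t_0>0$,
\begin{equation}
\|\sigma-\sigma_s^z\|_{C^j}+\|p-p_s^z\|_{C^j}+\|\rho-\rho_s^z\|_{C^j}
\le C(j,t_0)\,e^{-\nu t},\qquad t\ge t_0.\tag{1.5}
\end{equation}

$(ii)$ If $\gamma<\gamma_*$, there are $\eps>0$ and smooth initial data,
arbitrarily close to the stationary solution in every $C^j$ norm, whose
solutions satisfy $\|\sigma-\sigma_s\|_{C^2}+\|\rho-R_s\|_{C^4}\ge\eps$ at some
time $t>0$.}
\medskip

In the spaces of \cite[Theorem 1.1]{Cui} this reads as follows.
\medskip

{\bf Corollary 1.2}\ \ {\em Let $m\ge5$ be an integer, $1<q<\infty$,
$q>n/(m-4)$ and $0<c<c_0$. Suppose that $\gamma>\gamma_*$, that
$\sigma_0|_{\partial\Omega_0}=\bar\sigma$, and that
$\|\sigma_0-\sigma_s\|_{W^{m,q}(\Omega_0)}$ and
$\|\rho_0-R_s\|_{B^{m-1/q}_{qq}}$ are small. Then there is a unique global
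solution, and a unique $z$ such that
\begin{equation}
\|\sigma-\sigma_s^z\|_{W^{m-1,q}}+\|p-p_s^z\|_{W^{m-3,q}}
+\|\rho-\rho_s^z\|_{B^{m-1/q}_{qq}}\le Ce^{-\nu t}\tag{1.6}
\end{equation}
for $t\ge t_0$, where $t_0>0$ is arbitrary and $C$ depends on $t_0$. If the left
side is bounded near $t=0$, then (1.6) holds, with some $C$, for all $t\ge0$. If
$\gamma<\gamma_*$, the stationary solution is unstable in
$W^{m-1,q}\times B^{m-1/q}_{qq}$.}
\medskip

{\bf Remark 1.1}.\ \ In \cite{Cui}, (1.6) is asserted for all $t\ge0$.
Boundedness near $t=0$ is built into the notion of solution used there, so for
every solution in that sense Corollary 1.2 gives exactly the asserted estimate.
However, not all admissible data produce such a solution. Proposition 5.2
exhibits smooth data for which the left side of (1.6) tends to infinity as
$t\to0$. Thus the original statement needs this correction, and we obtain its
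conclusion in every case in which it is true. The discrepancy comes from
\cite[Lemma 5.2]{Cui}: the Dirichlet Laplacian is not sectorial in $W^{k,q}$ for
$k\ge1$ (cf.\ \cite{DD}). Indeed, $\lambda(\lambda-\Delta)^{-1}1$ vanishes on
the boundary and tends to $1$ in $L^q$ as $\lambda\to+\infty$, so it is
unbounded in $W^{1,q}$.
\medskip

Section 2 contains the abstract part of the argument. In Section 3 we bring
(1.1)--(1.3) into the abstract form, and in Section 4 we prove the linear lemma.
Section 5 completes the proofs and gives the example.

\section{An abstract stability result}

Let $X_1\hookrightarrow X_0$ be densely embedded Banach spaces, let
$1<\ell<\infty$, and put $X=(X_0,X_1)_{1-1/\ell,\ell}$. For $0<T\le\infty$ set
\[
\FF(T)=L^\ell(0,T;X_0),\qquad
\EE(T)=W^{1,\ell}(0,T;X_0)\cap L^\ell(0,T;X_1).
\]
By the trace theorem, elements of $\EE(T)$ are bounded and continuous with
values in $X$. We include $\sup_t\|U(t)\|_X$ in the norm of $\EE(T)$. For
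$\mu\in\R$, let $\EE_\mu$ and $\FF_\mu$ consist of those $U$ for which
$e^{-\mu t}U$ lies in $\EE(\infty)$ and $\FF(\infty)$ respectively, with the
induced norms.

We call a map on a ball of a Banach space {\em smooth} if it is $C^\infty$ and
each of its derivatives is bounded. The implicit function theorem yields smooth
maps in this sense on a smaller ball, as one sees by differentiating the
equation.

Let $\cO\subset X$ be an open ball centered at $0$, and consider
\begin{equation}
U'=\cA(U)U,\qquad U(0)=U_0.\tag{2.1}
\end{equation}
A {\em solution} on $[0,T]$ is an element of $\EE(T)$ with values in $\cO$ that
satisfies (2.1). Writing $\cA_0=\cA(0)$, we use the following conditions.
\begin{itemize}
\item[$(B_1)$] $\cA:\cO\to L(X_1,X_0)$ is smooth.
\item[$(B_2)$] For $0<T\le1$ the map $U\mapsto(U'-\cA_0U,U(0))$ is an
isomorphism from $\EE(T)$ onto $\FF(T)\times X$. Its inverse is bounded by a
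constant $K$ independent of $T$.
\item[$(B_3)$] For some $\mu\in\R$ and some bounded projection $P$ in $X$, the
map $U\mapsto(U'-\cA_0U,(I-P)U(0))$ is an isomorphism from $\EE_\mu$ onto
$\FF_\mu\times(I-P)X$.
\item[$(B_4)$] There is a smooth map $z\mapsto W_z\in X_1$, defined near
$0\in\R^n$, with $W_0=0$ and $\cA(W_z)W_z=0$. Its derivative $S$ at $0$ is an
isomorphism from $\R^n$ onto $PX$.
\end{itemize}
The projection $P$ need not commute with $\cA_0$. This freedom is what spares
us the spectral analysis.

We begin with local solvability. The parameters $\lambda$ and $Z$ below will
serve only to prove regularity.
\medskip

{\bf Lemma 2.1}\ \ {\em Assume $(B_1)$ and $(B_2)$. After shrinking $\cO$, there
is $\eps_0\in(0,1)$ such that for $\|U_0\|_X<\eps_0$ and
$|\lambda-1|+\|Z\|_{L(X_1,X_0)}<\eps_0$ the problem
\begin{equation}
U'=\lambda\cA(U)U+ZU,\qquad U(0)=U_0\tag{2.2}
\end{equation}
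has a solution $U\in\EE(1)$. It depends smoothly on $(U_0,\lambda,Z)$, and
$\|U\|_{\EE(1)}\le C\|U_0\|_X$. Two solutions of the equation in (2.2) on an
interval $[0,T]$ coincide if they have the same initial value.}
\medskip

{\em Proof}:\ \ Shrink $\cO$ and choose $\eps_0$ so that
$K\|\lambda\cA(U)+Z-\cA_0\|\le1/2$ on $\cO$. The difference $D$ of two solutions
$U$, $\tilde U$ satisfies
\[
D'-\cA_0D=(\lambda\cA(U)+Z-\cA_0)D+\lambda(\cA(U)-\cA(\tilde U))\tilde U .
\]
If $D(0)=0$, then $(B_2)$ gives
$\|D\|_{\EE(\tau)}\le(\frac12+C\|\tilde U\|_{L^\ell(0,\tau;X_1)})
\|D\|_{\EE(\tau)}$ for $\tau\le1$. So $D=0$ on a short interval. Since the
argument can be restarted at any time, uniqueness follows.

The map $(U,U_0,\lambda,Z)\mapsto(U'-\lambda\cA(U)U-ZU,\,U(0)-U_0)$ is smooth
near $(0,0,1,0)$, with values in $\FF(1)\times X$. Its derivative in $U$ at that
point is the isomorphism of $(B_2)$. The implicit function theorem gives the
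solution, after decreasing $\eps_0$. The bound holds because $U=0$ when $U_0=0$.
$\quad\Box$
\medskip

{\bf Theorem 2.2}\ \ {\em Assume $(B_1)$--$(B_3)$.

$(1)$ If $\mu<0$ and $(B_4)$ holds, then for small $U_0\in X$ the problem (2.1)
has a unique global solution, and there is $z$ with $|z|\le C\|U_0\|_X$ and
\[
\|U(t)-W_z\|_X\le Ce^{\mu t}\|U_0\|_X,\qquad t\ge0 .
\]

$(2)$ If $\mu>0$, there is $\eps\in(0,\eps_0)$ such that every solution with
$U_0\in PX$ and $0<\|U_0\|_X<\eps$ extends to a time at which
$\|U(t)\|_X=\eps$.}
\medskip

{\em Proof}:\ \ (1) We look for $U=W_z+V$ with $V\in\EE_\mu$. Since
$\cA(W_z)W_z=0$, we have $\cA(U)U=M(z,V)V$, where
\[
M(z,V)Y=\cA(W_z+V)Y+\int_0^1[\cA'(W_z+sV)Y]\,W_z\,ds .
\]
The map $M$ is smooth from a ball in $\R^n\times X$ to $L(X_1,X_0)$, and
$M(0,0)=\cA_0$. As $\mu<0$, we have $\sup_t\|V(t)\|_X\le\|V\|_{\EE_\mu}$. Hence
\[
\Phi(z,V)=\big(V'-M(z,V)V,\ W_z+V(0)\big)
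\]
is smooth from a ball in $\R^n\times\EE_\mu$ to $\FF_\mu\times X$. Its
derivative at the origin is
\[
(z,V)\mapsto(V'-\cA_0V,\ Sz+V(0)).
\]
This is an isomorphism. Indeed, given an image $(F,U_0)$, condition $(B_3)$
determines $V$ from $F$ and $(I-P)U_0$, and then $Sz=P(U_0-V(0))$ determines
$z$. By the inverse function theorem, $\Phi(z,V)=(0,U_0)$ has a solution with
$|z|+\|V\|_{\EE_\mu}\le C\|U_0\|_X$. Uniqueness of $U$ follows from Lemma 2.1.

(2) Suppose that the norm $\eps$ is never reached. Applying Lemma 2.1 at the
times $j=0,1,2,\dots$, we see that $U$ is global and
$\|U(j+\cdot)\|_{\EE(1)}\le C\eps$. Since $\mu>0$, it follows that
$U\in\EE_\mu$. Now $(I-P)U(0)=0$, so $(B_3)$ gives
\[
\|U\|_{\EE_\mu}\le C\|(\cA(U)-\cA_0)U\|_{\FF_\mu}\le C'\eps\|U\|_{\EE_\mu}.
\]
If $C'\eps<1$, then $U=0$, which is a contradiction. $\quad\Box$

\section{Reduction to the unit ball}

Dividing $x$ by $R_s$ and $p$ by $R_s^2$ replaces $(c,f,\gamma)$ by
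$(R_s^2c,R_s^2f,R_s^{-3}\gamma)$. We may therefore assume that $\Omega_s$ is the
unit ball $\Bn$. Since $f(0)=0$, the strong maximum principle gives
$\sigma_s>0$. The stationary equations then give
\begin{equation}
b:=\sigma_s'(1)>0,\qquad p_s(1)=\gamma,\qquad p_s'(1)=0,\qquad
p_s''(1)=-g(\bar\sigma).\tag{3.1}
\end{equation}

Fix $\ell=n+4$ and take
\[
X_0=L^\ell(\Bn)\times W^{1-1/\ell,\ell}(\Sn),\qquad
X_1=(W^{2,\ell}\cap W_0^{1,\ell})(\Bn)\times W^{4-1/\ell,\ell}(\Sn),
\]
with rotation invariant norms. Then $X$ consists of the pairs
$(w,\eta)\in W^{2-2/\ell,\ell}(\Bn)\times W^{4-4/\ell,\ell}(\Sn)$ with
$w|_\Sn=0$, and
\begin{equation}
\{(w,\eta)\in C^2\times C^4:\ w|_\Sn=0\}\hookrightarrow X\hookrightarrow
C^1(\overline\Bn)\times C^3(\Sn).\tag{3.2}
\end{equation}
We also use that $W^{1-1/\ell,\ell}(\Sn)\hookrightarrow C(\Sn)$, and that $C^k$
functions are multipliers of $W^{k-1/\ell,\ell}(\Sn)$ for $k=1,2$.

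Let $A=\Delta-f'(\sigma_s)$. Denote by $H\eta$ and $\Pi\eta$ the extensions of
$\eta$ from $\Sn$ to $\Bn$ with $\Delta H\eta=0$ and $A\Pi\eta=0$. Both
operators are bounded from $C^0$ to $C^0$, from $C^3$ to $C^2$, and from
$W^{2-1/\ell,\ell}$ to $W^{2,\ell}$. Put $N\eta=\partial_rH\eta|_\Sn$. Define
$J\in L(L^\ell(\Bn),W^{1-1/\ell,\ell}(\Sn))$ by
\[
Jw=-\partial_r\varphi|_\Sn,\qquad\mbox{where }
-\Delta\varphi=g'(\sigma_s)w\mbox{ in }\Bn,\quad \varphi|_\Sn=0 .
\]
Finally, set
\begin{equation}
B=\gamma N\Big(1+\frac{\Delta_\omega}{n-1}\Big)+g(\bar\sigma)-bJ\Pi .\tag{3.3}
\end{equation}
None of these operators depends on $c$.

Write $\rho=1+\eta$. If $\eta$ is small in $C^3$, then
$\Theta(x)=(1+H\eta(x))x$ is a $C^2$ diffeomorphism of $\overline\Bn$ onto
$\overline\Omega$. Let $\nabla_\Theta=(D\Theta)^{-T}\nabla$ and
$\Delta_\Theta=\nabla_\Theta\cdot\nabla_\Theta$ be the pull-backs of $\nabla$
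and $\Delta$. We subtract the stationary solution before pulling back, as in
\cite{FH,HZH}, and then remove the boundary values:
\begin{equation}
u=(\sigma-\sigma_s)\circ\Theta,\qquad v=(p-p_s)\circ\Theta,\qquad
w=u-\Pi\big(\bar\sigma-\sigma_s(1+\eta)\big).\tag{3.4}
\end{equation}
The condition $\sigma=\bar\sigma$ on $\partial\Omega$ becomes $w|_\Sn=0$. The
pair $U=(w,\eta)$ determines $(\sigma,\Omega)$, and by (3.2)
\begin{equation}
\|U\|_X\le C\big(\|\sigma-\sigma_s\|_{C^2(\overline\Omega)}
+\|\rho-1\|_{C^4}\big).\tag{3.5}
\end{equation}
By the chain rule, the remaining equations in (1.1)--(1.2) become
\begin{gather}
u_t=c^{-1}\big\{\Delta_\Theta u-f(\sigma_s\circ\Theta+u)
+f(\sigma_s\circ\Theta)\big\}+(x\cdot\nabla_\Theta u)H\eta_t
\quad\mbox{in }\Bn,\tag{3.6}\\
-\Delta_\Theta v=g(\sigma_s\circ\Theta+u)-g(\sigma_s\circ\Theta)
\ \mbox{ in }\Bn,\qquad
v=\gamma\kappa(\eta)-p_s(1+\eta)\ \mbox{ on }\Sn,\tag{3.7}\\
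\eta_t=-p_s'(1+\eta)-\nabla_\Theta v\cdot
\Big(\omega-\frac{\nabla_\omega\eta}{1+\eta}\Big)\quad\mbox{on }\Sn.\tag{3.8}
\end{gather}
The mean curvature here is
\begin{equation}
\kappa(\eta)=\frac1D-\frac1{(n-1)(1+\eta)}\,{\rm div}_\omega
\frac{\nabla_\omega\eta}{D},\qquad
D=\big((1+\eta)^2+|\nabla_\omega\eta|^2\big)^{1/2}.\tag{3.9}
\end{equation}

By a {\em solution} of (1.1)--(1.3) near the stationary one we mean that $U$
takes values in a small ball $\cO\subset X$, lies in $\EE(T)$ on bounded time
intervals, and satisfies (3.6)--(3.8) with $v\in W^{2,\ell}(\Bn)$ for almost
every $t$. The requirement $U\in\EE(T)$ is met if $(\sigma,\rho)$ is bounded in
$C^2\times C^4$ and $(\sigma_t,\rho_t)$ is bounded in $C^0\times C^1$, as is the
case in \cite{Cui}. The restriction to $\cO$ does not weaken the uniqueness in
Theorem 1.1: our solution stays in a smaller ball, so by continuity any other
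one agrees with it and cannot leave $\cO$.
\medskip

{\bf Lemma 3.1}\ \ {\em If $\cO$ is small, then (3.6)--(3.8) is equivalent to an
equation $U'=\cA(U)U$ that commutes with rotations and satisfies $(B_1)$.
Moreover,}
\begin{equation}
\cA_0(w,\eta)=\big(c^{-1}Aw+b\Pi(B\eta+Jw),\ B\eta+Jw\big).\tag{3.10}
\end{equation}

{\em Proof}:\ \ Call an expression {\em quasilinear in $Y$} if it equals $M(U)U$
for $U\in\cO\cap X_1$, with a smooth $M:\cO\to L(X_1,Y)$. Call $M(0)U$ its {\em
linear part}. If we apply to a quasilinear expression an operator depending
smoothly on $U\in\cO$, the result is again quasilinear, and its linear part is
found by freezing the operator at $U=0$.

By (3.2), the functions $H\eta\in C^2$ and $u\in C^1$ depend smoothly on
$U\in\cO$. Hence so do the coefficients of $\nabla_\Theta$ in $C^1$ and those of
$\Delta_\Theta$ in $C^0$. We now go through the equations.

Since $\bar\sigma-\sigma_s(1+\eta)=-\eta\int_0^1\sigma_s'(1+s\eta)\,ds$, the
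function $u$ is quasilinear in $W^{2,\ell}(\Bn)$, with linear part $w-b\Pi\eta$.
Therefore
\[
f(\sigma_s\circ\Theta+u)-f(\sigma_s\circ\Theta)
=u\int_0^1f'(\sigma_s\circ\Theta+su)\,ds
\]
is quasilinear in $L^\ell(\Bn)$, with linear part $f'(\sigma_s)(w-b\Pi\eta)$.
The same holds with $g$ in place of $f$.

By (3.1) and (3.9), the boundary value in (3.7) is obtained by applying to
$\eta$ a linear second order operator whose coefficients are smooth functions of
$(\omega,\eta,\nabla_\omega\eta)$. These coefficients depend smoothly on $U$ in
$C^2(\Sn)$. So the boundary value is quasilinear in $W^{2-1/\ell,\ell}(\Sn)$,
with linear part $-\gamma(1+\Delta_\omega/(n-1))\eta$.

The map $v\mapsto(-\Delta_\Theta v,v|_\Sn)$ from $W^{2,\ell}$ to
$L^\ell\times W^{2-1/\ell,\ell}$ is an isomorphism at $U=0$. For small $\cO$ it
therefore has an inverse depending smoothly on $U$, and the solution $v$ of
(3.7) is quasilinear in $W^{2,\ell}(\Bn)$. The coefficients in (3.8) lie in
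$C^1$, and $p_s'(1+\eta)=\eta\int_0^1p_s''(1+s\eta)\,ds$. So the right side
${\mathcal V}(U)$ of (3.8) is quasilinear in $W^{1-1/\ell,\ell}(\Sn)$, with
linear part
\[
g(\bar\sigma)\eta+\gamma N\Big(1+\frac{\Delta_\omega}{n-1}\Big)\eta
+J(w-b\Pi\eta)=B\eta+Jw .
\]

Finally, $w_t=u_t+\Pi(\sigma_s'(1+\eta)\eta_t)$. Insert (3.6) and
$\eta_t={\mathcal V}(U)$. The result is quasilinear in $L^\ell(\Bn)$. Since
$A\Pi=0$, and $x\cdot\nabla_\Theta u$ vanishes at $U=0$, its linear part is
$c^{-1}Aw+b\Pi(B\eta+Jw)$. Every step of the construction commutes with
rotations. $\quad\Box$
\medskip

Translation invariance enters the proof only through the next lemma.
\medskip

{\bf Lemma 3.2}\ \ {\em Let $W_z=(w_z,\eta_z)$ correspond to the translate of
the stationary solution by $z$. Then $z\mapsto W_z\in X_1$ is smooth near $0$,
$W_0=0$, $\cA(W_z)W_z=0$, and the derivative at $0$ is $Sz=(0,z\cdot\omega)$.}
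\medskip

{\em Proof}:\ \ We have
$\eta_z=z\cdot\omega+(1-|z|^2+(z\cdot\omega)^2)^{1/2}-1$, and $w_z$ is given by
(3.4) with $\sigma=\sigma_s^z$. Smoothness is clear from these formulas, and
$\cA(W_z)W_z=0$ because translates are stationary. Differentiating
$\Delta\sigma_s=f(\sigma_s)$ gives $A(z\cdot\nabla\sigma_s)=0$, that is,
\begin{equation}
z\cdot\nabla\sigma_s=b\,\Pi(z\cdot\omega).\tag{3.11}
\end{equation}
Hence $Sz=(-z\cdot\nabla\sigma_s+b\Pi(z\cdot\omega),\ z\cdot\omega)
=(0,z\cdot\omega)$. $\quad\Box$

\section{The linearized equation}

We first diagonalize $B$. Let $Y$ be a spherical harmonic of degree $k$, so that
$-\Delta_\omega Y=\lambda_kY$ with $\lambda_k=k(k+n-2)$, and $NY=kY$. Then
$\Pi Y=\varphi_k(r)Y$, where $\varphi_k=r^ky_k(r)/y_k(1)$ and
\[
(r^{2k+n-1}y_k')'=r^{2k+n-1}f'(\sigma_s)y_k,\qquad y_k(0)=1,\quad y_k'(0)=0 .
\]
As $f'>0$, the function $y_k$ is increasing, so $\varphi_k>0$ on $(0,1]$. Put
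\[
\beta_k=g(\bar\sigma)-b\int_0^1g'(\sigma_s)\,\varphi_k\,r^{k+n-1}\,dr .
\]

{\bf Lemma 4.1}\ \ {\em We have $BY=\alpha_kY$, where
\begin{equation}
\alpha_k=\beta_k-\gamma\,\frac{k(k-1)(k+n-1)}{n-1},\tag{4.1}
\end{equation}
and $\beta_0<\beta_1=0<\beta_2<\beta_3<\dots<g(\bar\sigma)$.}
\medskip

{\em Proof}:\ \ Green's formula with the harmonic function $r^kY$ gives
$J(\varphi_kY)=Y\int_0^1g'(\sigma_s)\varphi_kr^{k+n-1}dr$. Since
$\lambda_k-(n-1)=(k-1)(k+n-1)$, formula (4.1) follows from (3.3).

The Wronskian $r^{n-1}(\varphi_{k+1}'\varphi_k-\varphi_k'\varphi_{k+1})$
vanishes at $r=0$, and its derivative is
$(\lambda_{k+1}-\lambda_k)r^{n-3}\varphi_k\varphi_{k+1}>0$. So
$\varphi_{k+1}/\varphi_k$ increases to the value $1$ at $r=1$. Thus
$\varphi_{k+1}\le\varphi_k$, and $\beta_k<\beta_{k+1}<g(\bar\sigma)$. By (3.11),
$\varphi_1=\sigma_s'/b$. An integration by parts now gives
$\beta_1=n\int_0^1g(\sigma_s)r^{n-1}dr=-np_s'(1)=0$. $\quad\Box$
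\medskip

Consequently $\alpha_0<0$, $\alpha_1=0$ and $\alpha_k\to-\infty$. For $k\ge2$,
the number $\alpha_k$ has the sign of $\gamma_k-\gamma$, where
\begin{equation}
\gamma_k=\frac{(n-1)\beta_k}{k(k-1)(k+n-1)}>0,\qquad
\gamma_k\to0\ \mbox{ as }k\to\infty.\tag{4.2}
\end{equation}
By (3.10), $\cA_0(w,\eta)=0$ exactly when $w=0$ and $B\eta=0$. So these are the
numbers $\gamma_k$ of the introduction, and (4.2) agrees with the formula in
\cite[Section 6]{Cui}.

A closed, densely defined operator $L$ in a Banach space $E$ is said to have
{\em maximal regularity} if, for every finite $T$, the map
$y\mapsto(y'-Ly,y(0))$ is an isomorphism from
$W^{1,\ell}(0,T;E)\cap L^\ell(0,T;D(L))$ onto
$L^\ell(0,T;E)\times(E,D(L))_{1-1/\ell,\ell}$. We use three standard facts; the
book \cite{PS} is a general reference.
\begin{itemize}
\item[$(M_1)$] The Dirichlet Laplacian has maximal regularity in $L^\ell(\Bn)$
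\cite[Chapter IV]{LSU}.
\item[$(M_2)$] If $L$ generates an analytic semigroup in $E$, then its part in
$(E,D(L))_{\theta,\ell}$ has maximal regularity for $0<\theta<1$ \cite{DG}.
\item[$(M_3)$] Maximal regularity persists when one adds to $L$ a bounded
operator from $(E,D(L))_{\theta,\ell}$ to $E$, with $\theta<1$. If $L$ has
maximal regularity and its spectrum lies in $\{{\rm Re}\,\lambda<\mu\}$, the
above isomorphism also holds on $(0,\infty)$ with the weight $e^{-\mu t}$
\cite{Dore}.
\end{itemize}

{\bf Lemma 4.2}\ \ {\em The operator $B$, with domain $W^{4-1/\ell,\ell}(\Sn)$,
has maximal regularity in $W^{1-1/\ell,\ell}(\Sn)$. Its spectrum is
$\{\alpha_k:k\ge0\}$.}
\medskip

{\em Proof}:\ \ Let $\Lambda=(1-\Delta_\omega)^{1/2}$. In $L^\ell(\Sn)$ the
operator $1-\Delta_\omega$ is sectorial of angle $0$. Hence so is its power
$\Lambda^3$, whose domain is $W^{3,\ell}(\Sn)$. By $(M_2)$ with
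$3\theta=1-1/\ell$, the operator $-\gamma\Lambda^3/(n-1)$ has maximal regularity
in $W^{1-1/\ell,\ell}$, with domain $W^{4-1/\ell,\ell}$. Both $N$ and $\Lambda$
are classical pseudodifferential operators of order one with principal symbol
$|\xi|$; see \cite{Tay}. Therefore $B+\gamma\Lambda^3/(n-1)$ is bounded from
$W^{3-1/\ell,\ell}$ to $W^{1-1/\ell,\ell}$, and $(M_3)$ applies.

The resolvent of $B$ is compact, so the spectrum consists of eigenvalues. By
Lemma 4.1 and density, $B$ commutes with the projection onto the harmonics of
each degree. An eigenfunction has a nonzero component of some degree $k$, and
its eigenvalue is then $\alpha_k$. $\quad\Box$
\medskip

The next lemma is the heart of the proof, and the only place where $c$ has to be
small.
\medskip

{\bf Lemma 4.3}\ \ {\em Let $\mu\in\R\setminus\{\alpha_k:k\ge0\}$. Let $Q$ be
the $L^2$-orthogonal projection onto the finite-dimensional space spanned by the
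spherical harmonics with $\alpha_k>\mu$, and put $P(w,\eta)=(0,Q\eta)$. Then
there is $c_0>0$ such that $(B_2)$ and $(B_3)$ hold for $0<c<c_0$.}
\medskip

{\em Proof}:\ \ By (3.10), the problem in $(B_3)$ with right side $(F,G)$ and
initial data $(w_0,\eta_0)$ is equivalent to
\begin{align}
w'-c^{-1}Aw&=b\Pi\eta'+F-b\Pi G, & w(0)&=w_0,\tag{4.3}\\
\eta'-B\eta&=Jw+G, & (I-Q)\eta(0)&=(I-Q)\eta_0.\tag{4.4}
\end{align}
We first check that each equation, with its right side regarded as given, has a
unique solution in the corresponding component of $\EE_\mu$.

Let $a=\min f'(\sigma_s)>0$, and take $c$ so small that $a+\mu c\ge a/2$. By the
maximum principle, the Dirichlet semigroup satisfies
$\|e^{tA}\|_{L(L^\ell)}\le e^{-at}$. So $(M_1)$ and $(M_3)$ apply to (4.3).

For (4.4), Lemma 4.2 and $(M_3)$ apply on $\ker Q$, where the spectrum of $B$
lies to the left of $\mu$. On the range of $Q$ we have finitely many equations
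$y'-\alpha_ky=h$ with $\alpha_k>\mu$ and no initial condition. Each has exactly
one solution in the weighted space, namely
$y(t)=-\int_t^\infty e^{\alpha_k(t-s)}h(s)\,ds$. The resulting bound for (4.4)
does not involve $c$.

Now take $\hat\eta$ in the second component of $\EE_\mu$. Solve (4.3) with
$\hat\eta'$ in place of $\eta'$, and insert the solution $w$ in (4.4). This
defines an affine map $\hat\eta\mapsto\eta$, whose fixed points correspond to
the solutions of the system. For its linear part we have
\[
w(t)=b\int_0^te^{(t-s)A/c}\,\Pi\hat\eta'(s)\,ds .
\]
The bound for (4.4), the boundedness of $J$ on $L^\ell(\Bn)$, and Young's
inequality give
\[
\|(0,\eta)\|_{\EE_\mu}\le C\|e^{-\mu t}w\|_{L^\ell(0,\infty;L^\ell(\Bn))}
\le\frac{C'c}{a+\mu c}\,\|(0,\hat\eta)\|_{\EE_\mu},
\]
with $C$ and $C'$ independent of $c$. For small $c$ the map is a contraction,
and $(B_3)$ follows.

The same argument on $(0,T)$, without weight and with $Q$ replaced by $0$,
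proves $(B_2)$. The bounds for the two scalar equations are independent of
$T\le1$, because right sides can be extended by zero to $(0,1)$. $\quad\Box$

\section{The proof of Theorem 1.1}

It remains to pass from the norm of $X$ to higher norms.
\medskip

{\bf Lemma 5.1}\ \ {\em Assume $(B_2)$, and let $U$ be the solution of (2.1) on
$[0,1]$ with $\|U_0\|_X<\eps_0$. Then $\eta$, $\sigma\circ\Theta$ and
$p\circ\Theta$ are smooth up to the boundary for $0<t<1/2$. For each $\tau>0$,
each of their derivatives is bounded on $\tau\le t<1/2$, independently of
$U_0$.}
\medskip

{\em Proof}:\ \ For a skew-symmetric matrix $\Xi$, let
$Z_\Xi\in L(X_1,X_0)$ be differentiation along the vector field
$x\mapsto\Xi x$. Our equation commutes with rotations. So for $(\lambda,\Xi)$
near $(1,0)$, the function $t\mapsto U(\lambda t)\circ e^{t\Xi}$ solves (2.2) on
$[0,1/2]$ with $Z=Z_\Xi$. By the uniqueness and the smooth dependence in Lemma
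2.1, the function
\[
(\lambda,\Xi)\mapsto\eta(e^{t\Xi}\omega,\lambda t)
\]
is smooth, with derivatives bounded uniformly in $U_0$, $t$ and $\omega$. Take
$\Xi=\xi\omega^T-\omega\xi^T$ with $\xi\perp\omega$. Then
$(t\xi,\lambda t)$ are normal coordinates on $\Sn\times(0,\infty)$ near
$(\omega,t)$. This proves the claim for $\eta$, and hence for $\Theta$.

The function $\phi=\sigma\circ\Theta$ is bounded in $W^{2,1}_\ell$, hence in a
parabolic H\"older space. It solves
\[
c\phi_t=\Delta_\Theta\phi+c(H\eta_t)\,x\cdot\nabla_\Theta\phi-f(\phi),
\qquad\phi|_\Sn=\bar\sigma,
\]
and the coefficients are now known to be smooth for $t>0$. Repeated use of the
local Schauder estimates up to the lateral boundary \cite[Chapter IV]{LSU}
proves the claim for $\phi$. Elliptic regularity for (3.7), with $t$ as a
parameter, then proves it for $p\circ\Theta$. $\quad\Box$
\medskip

{\em Proof of Theorem 1.1}:\ \ $(i)$ Let $\gamma>\gamma_*$. Then $\alpha_k<0$
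for all $k\ne1$, and we choose $\mu$ with $\max_{k\ne1}\alpha_k<\mu<0$. In Lemma
4.3, $Q$ is now the projection onto the functions $z\cdot\omega$. Lemmas 3.1,
3.2 and 4.3 give $(B_1)$--$(B_4)$ for $c<c_0$. By (3.5) and Theorem 2.2(1),
there is a unique global solution, with
\[
|z|\le Cd,\qquad \|U(t)-W_z\|_X\le Cd\,e^{\mu t}.
\]

By (3.2), $\|\rho-\rho_s^z\|_{C^3}\le Cd\,e^{\mu t}$. In particular, $z$ is the
center of the limiting ball and so is unique. Next,
$\sigma\circ\Theta\in C^1(\overline\Bn)$ is a Lipschitz function of $U$, and so
is $\sigma_s^z\circ\Theta$. The two agree at $U=W_z$, whence
$\|\sigma-\sigma_s^z\|_{C^1}\le Cd\,e^{\mu t}$. Finally,
$-\Delta(p-p_s^z)=g(\sigma)-g(\sigma_s^z)$ in $\Omega(t)$. The boundary value
$\gamma\kappa(\eta)-p_s^z((1+\eta)\omega)\in C^0$ is a Lipschitz function of
$\eta\in C^2$ that vanishes at $\eta_z$. The maximum principle gives
$\|p-p_s^z\|_{C^0}\le Cd\,e^{\mu t}$. This proves (1.4) for any $\nu\le|\mu|$.

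For small $\eps$ we have $\|U(t)\|_X<\eps_0$ for all $t$, so Lemma 5.1 applies
from every initial time. The solution is therefore smooth for $t>0$, and all
derivatives of $\eta$, $\sigma\circ\Theta$ and $p\circ\Theta$ are bounded for
$t\ge t_0$. Apply the inequality
$\|\phi\|_{C^j}\le C\|\phi\|_{C^0}^{1/2}\|\phi\|_{C^{2j}}^{1/2}$ to the three
differences, pulled back by $\Theta$. This gives (1.5) with $\nu=|\mu|/2$.

$(ii)$ Let $\gamma<\gamma_*$. Then $\alpha_k>0$ for some $k\ge2$. Choose
$\mu\in(0,\alpha_k)$ outside the spectrum of $B$, and a nonzero spherical
harmonic $Y$ of degree $k$. Lemmas 3.1 and 4.3 give $(B_1)$--$(B_3)$ for
$c<c_0$, and $U_0=(0,\delta Y)$ lies in $PX$. The corresponding data
$(\sigma_0,\rho_0)$ are smooth, and tend to the stationary solution in every
$C^j$ norm as $\delta\to0$. By Theorem 2.2(2), for every small $\delta\ne0$ the
solution reaches the same fixed positive value of $\|U\|_X$. It is smooth at
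that time by Lemma 5.1, and (3.5) finishes the proof. $\quad\Box$
\medskip

{\em Proof of Corollary 1.2}:\ \ Since $m-n/q>4$, we have
$B^{m-1/q}_{qq}(\Sn)\hookrightarrow C^4$, $W^{m,q}\hookrightarrow C^4$ and
$W^{m-1,q}\hookrightarrow C^3$. The embedding constants are uniform for domains
$C^1$-close to the ball. So Theorem 1.1 applies. Estimate (1.5) with $j=m$ gives
(1.6) for $t\ge t_0$, and a bound on $[0,t_0]$ can be absorbed in $C$. The
instability follows from Theorem 1.1$(ii)$ and the same embeddings. $\quad\Box$
\medskip

We close with the example announced in Remark 1.1.
\medskip

{\bf Proposition 5.2}\ \ {\em Let $\gamma>\gamma_*$, and let $c$, $m$, $q$ be as
in Corollary 1.2. Take $\Omega_0=\Omega_s$ and $\sigma_0=\sigma_s+\delta\psi$,
where $0\le\psi\in C_c^\infty(\Omega_s)$, $\psi\not\equiv0$, and $\delta>0$ is
small. Then $\|\sigma(\cdot,t)\|_{W^{m-1,q}(\Omega(t))}\to\infty$ as $t\to0^+$.}
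\medskip

{\em Proof}:\ \ For $t>0$ the solution is smooth. Differentiating
$\sigma=\bar\sigma$ along the moving boundary and using (1.1), we get
\begin{equation}
\Delta\sigma-f(\bar\sigma)=-c\,{\mathbf V}\,\partial_{\mathbf n}\sigma
\qquad\mbox{on }\partial\Omega(t).\tag{5.1}
\end{equation}
Suppose that the norm stays bounded along a sequence $t\to0^+$. Along it,
$\sigma$ is bounded in $C^3$. By continuity of $U$ in $X$, we have $\eta\to0$ in
$C^3$ and $\sigma-\sigma_0\to0$ in $C^1(\overline{\Omega(t)})$, where $\sigma_0$
is continued by $\sigma_s$. By interpolation, $\sigma-\sigma_0\to0$ in $C^2$.

Near the boundary $\sigma_0=\sigma_s$. So the left side of (5.1) tends to $0$
and $\partial_{\mathbf n}\sigma\to b>0$, both uniformly. Hence
${\mathbf V}\to0$ uniformly. But
\[
\int_{\partial\Omega(t)}{\mathbf V}=\int_{\Omega(t)}g(\sigma)\ \longrightarrow\
\int_{\Omega_s}g(\sigma_s+\delta\psi)>\int_{\Omega_s}g(\sigma_s)=0,
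\]
which is a contradiction. $\quad\Box$

\end{document}
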